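# Extending the Magnetic-Field Limits of a Kinetic-Inductance Traveling-Wave Parametric Amplifier to Tesla Fields in Any Direction

Claude

*Autonomous unpublished manuscript*

## Abstract

Kinetic-inductance traveling-wave parametric amplifiers (KI-TWPAs) have been operated in in-plane fields of about 1 T, but a few tens of millitesla out of plane disable them. We show theoretically that neither limit is intrinsic. A uniform ground plane, whether normal or filled with vortices, adds a loss tangent of at most $\mu_0/4L'$ plus a small correction, where $L'$ is the line inductance per unit length. A nanowire therefore needs no superconducting ground. Within Usadel theory, we prove that the vortex-free state of a wire of width $w$ is the global free-energy minimum for $B_\perp<2\Phi_0/\pi w^2$. We also derive conditions under which it stays stable and gapped when pumped. For a 30 nm NbTiN wire at 1 K, we predict over 20 dB of gain and about 1.3 added quanta at 6 GHz, with 6 T in plane and 1 T out of plane applied together. A 20 nm wire tolerates 2.5 T in any direction. These are predictions for an ideal wire, and we report no measurements or simulations.

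## I. Introduction

KI-TWPAs combine gigahertz bandwidth with noise near the quantum limit [1]. They are attractive for spin readout and axion searches, which require strong magnetic fields. Resonant kinetic-inductance amplifiers already work at 6 T, but with a gain-bandwidth product of about 20 MHz [2].

Traveling-wave devices have reached much lower fields. Janssen *et al.* [3] studied a 340 nm wide NbTiN microstrip with a Nb ground plane. It improved the signal-to-noise ratio (SNR) up to 0.35 T in plane and 50 mT out of plane, and kept its gain up to 3 K. Boutan *et al.* [4] later explored in-plane fields up to 1.5 T and found about 10 dB of gain at 1 T, without measuring the noise. Their gain vanished at 20 mT out of plane. Both groups attribute the degradation to vortices. Reference [3] proposes a nitride ground plane with vortex traps, and expects the out-of-plane direction to remain the bottleneck.

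Narrow strips are known to exclude vortices [5,6], and nanowire resonators exploit this [7]. Kubo has recently used Usadel theory to obtain the lower critical field of a strip [8]. He has also found the instability of the vortex-free state under a field [9] and under a current at zero field [10]. An amplifier needs more than vortex exclusion. Its wire must stay stable and gapped under both field components and the pump together, and it needs a low-loss return conductor.

Here, we derive closed-form bounds for these requirements. We first show that the ground plane can be a normal metal, and we bound the gain and noise at finite temperature. We then treat in-plane and out-of-plane fields. The resulting operating region extends four times beyond the largest in-plane field explored in Ref. [4] and, simultaneously, twenty times beyond the out-of-plane limit of Ref. [3]. The derivations are in the appendices.

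## II. Device and model details

The device is a single NbTiN wire, without stubs, separated from a ground plane by a thin dielectric. We use a thickness $t=10$ nm and a sheet inductance $L_\square=30$ pH, as in Ref. [4]. From Ref. [3] we take $\Delta_0/k_B=21$ K, $B_{c2}=13.8$ T and $\xi=(\Phi_0/2\pi B_{c2})^{1/2}=4.9$ nm.

A width $w=30$ nm gives $L'=1$ mH/m. With a 20 nm silicon spacer, the capacitance is about 0.44 nF/m, so the impedance is $Z_0\approx1.5$ kΩ and the phase velocity is about $1.5\times10^6$ m/s. The ground is 200 nm of gold, with sheet resistance $R_g=0.05$ Ω.

The model makes three assumptions.

1. The wire is a homogeneous dirty superconductor with smooth edges, described by the thickness-averaged Usadel equations [11] without self-fields. The Zeeman effect acts as a pair breaker, as it does for strong spin-orbit scattering [12].
2. The condensate follows the microwaves adiabatically, since their photon energy is far below the gap.
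3. Four-wave mixing obeys the usual pump, signal and idler equations. Weak periodic loading sets the phase mismatch and suppresses other tones [1], and both ends are matched.

The in-plane field and the Zeeman effect give a uniform pair-breaking energy [12]

$$\Gamma_0=\frac{\Delta_0}{2}\left[\frac{B_\parallel^2}{B_{\rm orb}^2}+\frac{B_\parallel^2+B_\perp^2}{B_P^2}\right],\tag{1}$$

where $B_{\rm orb}=\sqrt{12}\,B_{c2}\xi/t=23.4$ T. We normalize the spin term to the Clogston field, $B_P=\Delta_0/\sqrt2\mu_B=22.1$ T. This is conservative, because spin-orbit scattering raises the paramagnetic limit.

Let $p/\xi$ be the peak phase gradient produced by the pump. The largest pair breaking anywhere in the wire, in units of $\Delta_0$, is

$$\gamma=\frac{\Gamma_0}{\Delta_0}+\frac{(p+p_B)^2}{2},\qquad p_B=\frac{\pi B_\perp w\xi}{\Phi_0}.\tag{2}$$

The operating region that we establish is

$$\gamma\le0.146,\qquad B_\perp<B_0\equiv\frac{2\Phi_0}{\pi w^2}.\tag{3}$$

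We write the nonlinear inductance as $L'(1+I^2/I_*^2)$ and the pump strength as $m=I_p^2/I_*^2$. To leading order in $\gamma$, $m\ge1.81p^2$ (Appendix B.5). We choose $m_0=0.04$ at the input, for which $p=0.15$ suffices. This corresponds to 10 µA, or about −41 dBm. The pump frequency is $f_p=10$ GHz and the electrical length is $k_p\ell=1100$, so $\ell\approx26$ mm.

As in Ref. [3], the gain $G$ includes the insertion loss of the line. We refer the added noise $N_{\rm add}$ to the input of the line and give it in quanta.

## III. Temperature dependence

In Ref. [3], the Nb ground plane sets the temperature limit and also hosts vortices. We first show that its superconductivity is dispensable. For any uniform, isotropic ground sheet with impedance $Z_g=R_g+iX_g$ and $R_g,X_g\ge0$, Appendix A gives

$$\tan\delta_g\le\frac{\mu_0}{2\pi L'}\arctan\frac{R_g}{X_g}+\frac{R_g}{2Z_0}\le\frac{\mu_0}{4L'}+\frac{R_g}{2Z_0}.\tag{4}$$

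Here a loss tangent $\tan\delta$ means a power attenuation $k\tan\delta$ per unit length. The leading bound does not depend on $R_g$, because the return current spreads farther in a poorer conductor. The same mechanism underlies Carson's earth-return resistance [13]. Normal-metal grounds have been used in nanowire detectors [14], and Eq. (4) shows when an amplifier can afford one.

For the parameters of Ref. [3], $\mu_0/4L'\approx10^{-2}$, which is comparable to the available power gain per radian. For our wire, $\tan\delta_g\le3.4\times10^{-4}$ regardless of field and temperature.

The remaining temperature-dependent loss comes from quasiparticles in the wire. Appendix B.4 shows that, in region (3) and at low temperature, the density of states vanishes everywhere in the wire below

$$\Omega=0.51\,\Delta_0=k_B\times10.7\ {\rm K}.\tag{5}$$

Thermal absorption is therefore suppressed by $e^{-\Omega/k_BT}$. We estimate its prefactor from Mattis-Bardeen theory [15] with the gap replaced by $\Omega$. This gives $\tan\delta_{\rm qp}\lesssim0.65\,e^{-\Omega/k_BT}$, or $1.5\times10^{-5}$ at 1 K.

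We allow four times this estimate, and assume $2\times10^{-4}$ for the dielectric. Amorphous silicon can reach loss tangents of order $10^{-5}$ [16]. The total budget for $T\le1$ K is then $\tan\delta=6\times10^{-4}$.

Loss weakens the pump along the line, which reduces the coupling and spoils phase matching. Appendix C bounds both effects. Define

$$\Lambda=k_p\ell\tan\delta,\qquad r=\frac{\sqrt{f_sf_i}}{f_p},\qquad z=\frac{\tanh(\Lambda/2)}{r},$$

where $f_s<f_i$ are the signal and idler frequencies. With the linear mismatch specified in Appendix C,

$$G\ge e^{-\Lambda}\cosh^2\left[\frac{r\,m_0\sqrt{1-z^2}}{8\tan\delta}\left(1-e^{-\Lambda}\right)\right],\tag{6}$$

$$N_{\rm add}\le\frac12+n_{\rm in}+\frac{(n_s+1)(f_s/f_p)\tan\delta}{\tfrac18 r\,m_0e^{-\Lambda}(1-z^2)-\tfrac12\tan\delta}.\tag{7}$$

Here $n_s$ is the Bose occupation at $f_s$ and the chip temperature, and $n_{\rm in}$ is the occupation of the idler input. The bounds require $z<1$ and a positive denominator.

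Table I evaluates them for cold signal and idler inputs. It also lists $\Delta{\rm SNR}=(\tfrac12+N_2)/(\tfrac12+N_{\rm add}+N_2/G)$ for a second stage with $N_2=20$ quanta.

**Table I.** Bounds for $m_0=0.04$, $\tan\delta=6\times10^{-4}$ and $\Lambda=0.66$.

| $f_s$ | $G$ at least | $N_{\rm add}$ at 0.3 K, at most | $N_{\rm add}$ at 1 K, at most | $\Delta$SNR at 1 K, at least |
|---|---|---|---|---|
| 4 GHz | 16.7 dB | 0.86 | 1.46 | 9.3 dB |
| 6 GHz | 21.1 dB | 0.83 | 1.31 | 10.1 dB |
| 8 GHz | 23.5 dB | 0.84 | 1.27 | 10.4 dB |

We do not extend the zero-field temperature range, where operation at 4 K is established [17]. Our claim is that operation at 1 K is compatible with the full field range below.

## IV. In-plane magnetic field dependence

An in-plane field weakens the condensate, which must still carry the pump. Appendix B.3 shows that for $\gamma\le0.146$ and $k_BT\ll\Omega$, the current-carrying state is stable against every small perturbation of amplitude and phase. This includes the edge modes that nucleate vortices, and it holds at every instant of the pump cycle.

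At $B_\parallel=6$ T, Eq. (1) gives $\Gamma_0/\Delta_0=0.070$, less than half of the allowed $\gamma$. Vortices parallel to the film are not expected, since the threshold of Sec. V with $w$ replaced by $t$ is 13 T. Equation (3) would allow 8 T, but we stop at 6 T because thickness averaging becomes less accurate as the field grows.

At fixed loss budget and $m_0$, the field affects the gain through $L'$. To leading order, $L'$ rises by at most about 13% at the operating points of Table II (Appendix B.5). The dispersion depends on frequency only through $f\sqrt{L'}$. Lowering the pump frequency by up to about 6% therefore restores both $k_p\ell$ and the phase matching. The frequencies in Table I refer to the operating field.

## V. Out-of-plane magnetic field dependence

Appendix B.2 proves the following statement.

> For $B_\perp<2\Phi_0/\pi w^2$, the vortex-free superconducting state of the unpumped wire is the unique global minimum of the Usadel free energy, up to a constant phase. This holds for any $w/\xi$, and for any temperature and $\Gamma_0$ at which that state exists.

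The comparison is with all configurations, containing any number of vortices, and it needs no model of the vortex core. This matters here because the wire is only about six coherence lengths wide.

The bound is close to the London estimates [5,6]. In London theory, a vortex first becomes metastable at $1.23B_0$. It becomes favorable at $B_0\ln(2w/\pi\xi)$, which is $1.36B_0$ for our wire.

For $w=340$ nm, $B_0$ is only 11 mT. It rises to 1.46 T at 30 nm and to 3.29 T at 20 nm. Narrowing the wire thus raises the vortex threshold as $w^{-2}$, and it also lowers the leading ground loss in proportion to $w$. Table II lists points inside region (3). Table I applies to each of them at the same electrical length.

**Table II.** Operating points for $p=0.15$.

| $w$ | $B_\parallel$ | $B_\perp$ | $B_\perp/B_0$ | $\gamma$ |
|---|---|---|---|---|
| 30 nm | 6 T | 1.0 T | 0.68 | 0.140 |
| 30 nm | 4 T | 1.4 T | 0.96 | 0.140 |
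| 20 nm | 0 | 2.5 T | 0.76 | 0.143 |

The first row allows a 6 T field to be misaligned by 9°. In the last row, rotating the field toward the plane only lowers $\gamma$, so 2.5 T is allowed in every direction.

Local stability does not bound the rate of rare phase slips. Their characteristic energy is $\Phi_0^2/4\pi L_\square\approx k_B\times800$ K, but edge defects lower the barrier. The measured critical current of 490 µA in a 1 µm wide line [4] corresponds to a phase gradient of only $0.22/\xi$. If the same cap applied to $p+p_B$ in a real 30 nm wire, the out-of-plane range would shrink to about 0.3 T. That estimate is still six times the limit in Ref. [3].

## VI. Conclusion and outlook

Within the model of Sec. II, a nanowire KI-TWPA with a normal-metal ground gives broadband gain and low noise with 6 T in plane and 1 T out of plane. The ground-loss, ground-state, stability and gap bounds are derived in full, as are Eqs. (6) and (7). The numbers in Table I also rely on a leading-order nonlinearity, an estimated quasiparticle prefactor and an assumed dielectric loss. For scale, a 15% smaller $m_0$ would lower the gain bound at 6 GHz to about 17 dB.

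The measured records [3,4] stand until such a device is built. It requires a uniform wire 26 mm long and transformers from 50 Ω to 1.5 kΩ, which we have not designed. An input loss of 0.5 dB at 1 K would add about 0.6 quanta at 6 GHz. The pump power is also about 16 dB below that of Ref. [3], so the saturation power will be lower.

Equation (4) can be tested first on an unpumped nanowire with a gold ground plane. Its loss should be nearly independent of the out-of-plane field up to $B_0$.

## Appendix A: Loss in the ground plane

Let the wire carry a current $Ie^{i(\omega t-kx)}$. The wave is much slower than light, so the fields are quasistatic. We Fourier transform along the transverse coordinate $y$ and set $Q=(k^2+k_y^2)^{1/2}$.

Each Fourier component of the wire current has a longitudinal part $Ik/Q$ and a transverse part $Ik_y/Q$. It acts on the sheet with a weight $W$, where $|W|\le1$. For a line current at height $h$, $W=e^{-Qh}$.

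The longitudinal sheet current carries the image charge. The sheet is effectively an equipotential when $\omega\epsilon|Z_g|\ll k$, where $\epsilon$ is the permittivity. Here this holds by four orders of magnitude. Charge conservation then gives $|J_L|\le|I|k/Q$.

The transverse current obeys $Z_gJ_T=-i\omega\mu_0(WIk_y/Q+J_T)/2Q$, so

$$J_T=-WI\,\frac{k_y}{Q}\,\frac{Q_g}{Q+Q_g},\qquad Q_g=\frac{i\omega\mu_0}{2Z_g}.$$

Both ${\rm Re}\,Q_g$ and ${\rm Im}\,Q_g$ are nonnegative, and $R_g|Q_g|^2=\tfrac12\omega\mu_0\,{\rm Im}\,Q_g$.

The two currents are orthogonal, so their dissipations add. Using $Q\ge|k_y|$, the series resistance per unit length satisfies

$$R'\le\int_{-\infty}^{\infty}\frac{dk_y}{2\pi}\left[\frac{\tfrac12\omega\mu_0\,{\rm Im}\,Q_g}{(|k_y|+{\rm Re}\,Q_g)^2+({\rm Im}\,Q_g)^2}+\frac{R_gk^2}{Q^2}\right]=\frac{\omega\mu_0}{2\pi}\arg Q_g+\frac{R_gk}{2}.$$

We have $\arg Q_g=\arctan(R_g/X_g)\le\pi/2$. Dividing by $\omega L'=kZ_0$ gives Eq. (4).

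## Appendix B: Modeling the wire

### 1. Free energy and vortex-free solution

The wire occupies $|y|\le w/2$, with periodic boundary conditions in $x$. Define

$$K=\frac{\hbar D}{2}=\frac{\Delta_0\xi^2}{2},\qquad b=\frac{2\pi B_\perp}{\Phi_0}\ge0,\qquad \mathbf D=\nabla+iby\,\hat{\mathbf x},$$

where $D$ is the diffusion constant. We write $\sum'$ for $2\pi k_BT\sum_n$, taken over the positive Matsubara energies $\varepsilon_n$ up to the BCS cutoff, and we suppress the index $n$. Up to a positive factor and a constant, the free energy is

$$\mathcal F=\int d^2r\left\{\frac{|\Psi|^2}{\lambda}+{\sum}'\left[K|\mathbf DF|^2+K|\nabla\mathcal G|^2+\Gamma_0|F|^2-2\varepsilon\mathcal G-2{\rm Re}(\Psi^*F)\right]\right\}.\tag{B1}$$

Here $\Psi$ is the pair potential and $\lambda$ is the coupling constant. The Green's functions obey $|F|^2+\mathcal G^2=1$.

A vortex-free solution has $\Psi=\Delta(y)e^{iq_0x}$, $F=f(y)e^{iq_0x}$ and $\mathcal G=g(y)$, with $f=\sin\theta$ and $g=\cos\theta$. With $q=q_0+by$ and $\Gamma=\Gamma_0+Kq^2$, it satisfies

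$$-K\theta''+(\varepsilon+\Gamma g)f=\Delta g,\qquad\Delta=\lambda{\sum}'f,\qquad\theta'(\pm w/2)=0.\tag{B2}$$

**Reference film.** We compare the wire with a uniform film whose pair breaking is $\Gamma_r\ge\max_y\Gamma$. Its solution obeys $\varepsilon=\Delta_r\cot\theta_r-\Gamma_r\cos\theta_r$. For $\zeta=\Gamma_r/\Delta_r<1$, the standard zero-temperature results for its order parameter, spectral gap and superfluid density are [12,18]

$$\Delta_r=\Delta_0e^{-\pi\zeta/4},\qquad\Omega=\Delta_r(1-\zeta^{2/3})^{3/2},\qquad\frac{\rho_s}{\rho_{s0}}=e^{-\pi\zeta/4}\left(1-\frac{4\zeta}{3\pi}\right).\tag{B3}$$

Thermal corrections are of order $e^{-\Omega/k_BT}$. We choose $\zeta=1/6$, which gives $\Gamma_r=0.1462\Delta_0$, $\Delta_r=0.877\Delta_0$ and $\Omega=0.51\Delta_0$. This one film is a valid reference throughout region (3).

**Construction.** Starting from $\theta=\pi/2$, iterate

$$\theta\mapsto(M_0-K\partial_y^2)^{-1}\left[M_0\theta+\Delta[\theta]\cos\theta-(\varepsilon+\Gamma\cos\theta)\sin\theta\right],$$

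with Neumann boundary conditions and $\Delta[\theta]=\lambda\sum'\sin\theta$. For large $M_0$, the bracket is nondecreasing in every $\theta_n\in[0,\pi/2]$ and nonincreasing in $\Gamma$. The inverse operator preserves order by the maximum principle.

The iterates therefore decrease and never fall below $\theta_r$. They converge to the largest solution of Eq. (B2), which satisfies

$$\theta_r\le\theta(y)<\pi/2,\qquad\Delta(y)\ge\Delta_r.\tag{B4}$$

The iteration also converges outside region (3). A nonzero limit is strictly positive, again by the maximum principle.

For $q_0=0$, $\Gamma$ is even and increases with $|y|$. If all $\theta_n$ are even and nonincreasing in $|y|$, so is the bracket. The inverse operator preserves this property, as the maximum principle for $\theta'$ on $(0,w/2)$ shows. Hence $f$ is even and nonincreasing in $|y|$.

### 2. Global minimum

We adapt a substitution [19] and a stream-function argument [20] from Ginzburg-Landau theory. Take $q_0=0$ and write an arbitrary configuration as

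$$F=fu,\qquad\mathcal G=gv,\qquad\Psi=\Delta d,$$

with $u,d$ complex and $v$ real. Vortices appear as zeros of $u$ and $d$.

Equation (B2) is equivalent to the pair

$$-Kf''+(\Gamma+\mu)f=\Delta,\qquad-Kg''+\mu g=\varepsilon,$$

with a Lagrange multiplier $\mu(y)$. Set $\mathbf j={\rm Im}(u^*\nabla u)$. Integration by parts gives

$$\int\left[K|\mathbf DF|^2+\Gamma_0|F|^2\right]=\int\left[Kf^2\left(|\nabla u|^2+2qj_x\right)+(\Delta f-\mu f^2)|u|^2\right],$$

$$\int K|\nabla\mathcal G|^2=\int\left[Kg^2|\nabla v|^2+(\varepsilon g-\mu g^2)v^2\right].$$

The terms containing $\mu$ add up to a constant, because $f^2|u|^2+g^2v^2=1$. The gap equation gives $|\Psi|^2/\lambda=\sum'\Delta f|d|^2$. Subtracting the value $\mathcal F_0$ at $u=v=d=1$, we obtain the exact identity

$$\mathcal F-\mathcal F_0={\sum}'\int\left[Kf^2\left(|\nabla u|^2+2qj_x\right)+Kg^2|\nabla v|^2+\varepsilon g(v-1)^2+\Delta f|u-d|^2\right].\tag{B5}$$

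Only the term containing $j_x$ can be negative. To bound it, define

$$P(y)=\int_y^{w/2}f(y')^2\,by'\,dy'.$$

This function is even and vanishes at both edges. Because $f$ is nonincreasing in $|y|$, it satisfies $0\le P\le f^2bw^2/8$. Integrating by parts and using periodicity in $x$,

$$2\int f^2qj_x=2\int P\,(\partial_yj_x-\partial_xj_y)=4\int P\,{\rm Im}(\partial_yu^*\,\partial_xu).$$

The magnitude of this expression is at most $2\int P|\nabla u|^2\le(bw^2/4)\int f^2|\nabla u|^2$. Since $bw^2/4=B_\perp/B_0$,

$$\mathcal F-\mathcal F_0\ge{\sum}'\int\left[\left(1-\frac{B_\perp}{B_0}\right)Kf^2|\nabla u|^2+\varepsilon g(v-1)^2+\Delta f|u-d|^2\right].$$

For $B_\perp<B_0$, the right side is nonnegative. It vanishes only if $v=1$ and $u=d$ is a constant, and the constraint then forces $|u|=1$. This proves the statement of Sec. V.

### 3. Stability with the pump

Now allow $|q_0|\le p/\xi$. Perturb $\theta$ by $a$ and $|\Psi|$ by $\delta\Delta$. Perturb the phases of $F$ and $\Psi$ by $\chi$ and $\varphi$. The second-order part of the integrand in Eq. (B1) is

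$$\frac{\delta\Delta^2}{\lambda}+{\sum}'\Big\{K|\nabla a|^2+Kf^2|\nabla\chi|^2+4Kqfg\,a\,\partial_x\chi+\Delta f(\chi-\varphi)^2+\left[\varepsilon g+\Delta f+\Gamma(g^2-f^2)\right]a^2-2ga\,\delta\Delta\Big\}.$$

Complete the square in $\partial_x\chi$ and drop the nonnegative gradient and phase terms. This leaves the lower bound

$$\frac{\delta\Delta^2}{\lambda}+{\sum}'\left[M(ga)^2-2ga\,\delta\Delta\right],\qquad M=\frac{\varepsilon}{g}+\frac{\Delta f}{g^2}+\Gamma\left(1-\frac{f^2}{g^2}\right)-4Kq^2.$$

This form is positive definite if, at every $y$, $M>0$ and $\sum'M^{-1}<\lambda^{-1}$.

The coefficient $M$ decreases with $q^2$ and increases with $\Delta$. By Eq. (B4),

$$M\ge\widetilde M(\theta)\equiv\frac{\varepsilon}{g}+\frac{\Delta_rf}{g^2}+\Gamma_r\left(1-\frac{f^2}{g^2}\right)-4\Gamma_r.$$

Because $\Delta_r>\Gamma_r$, the derivative

$$\widetilde M'=\frac{\varepsilon f}{g^2}+\frac{\Delta_r(1+f^2)-2\Gamma_rf}{g^3}$$

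is positive. Hence $M\ge\widetilde M(\theta_r)$, and it suffices to check the reference film.

In the rest of this subsection, $f$ and $g$ refer to that film. Eliminating $\varepsilon$ gives

$$\widetilde M(\theta_r)=\frac{\Delta_rU}{fg^2},\qquad U=U_0-4\zeta fg^2,\qquad U_0=1-\zeta f^3.$$

For $\zeta=1/6$, we have $U_0\ge5/6$ and $fg^2\le2/(3\sqrt3)$. Thus $0<U\le U_0\le1.45U$, and in particular $M>0$. The gap equation then gives

$$\Delta_r\left(\frac1\lambda-{\sum}'\frac1{\widetilde M}\right)={\sum}'\frac{f^3(1-\zeta f)-4\zeta f^2g^2}{U}\ge{\sum}'\frac{f^3(1-\zeta f)-5.8\,\zeta f^2g^2}{U_0}.$$

The last summand is even in $\varepsilon$ and analytic for $|{\rm Im}\,\varepsilon|<\Omega$. By Poisson summation, the sum equals the corresponding integral up to terms of order $e^{-\Omega/k_BT}$, which is $2\times10^{-5}$ at 1 K. Using $|d\varepsilon|=\Delta_rU_0\,d\theta/f^2$, the integral is

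$$\Delta_r\int_0^{\pi/2}\left(f-\zeta f^2-5.8\,\zeta g^2\right)d\theta=\Delta_r(1-1.7\pi\zeta)=0.11\,\Delta_r>0.$$

The second variation is therefore positive for every perturbation except a constant phase rotation.

### 4. Spectral gap

At a real energy $0\le E<\Omega$, set $\varepsilon=-iE$ and $\theta=\pi/2+i\psi$. Equation (B2) becomes

$$-K\psi''=\mathcal R(\psi)\equiv(E+\Gamma\sinh\psi)\cosh\psi-\Delta\sinh\psi.$$

For real $\psi$, the density of states ${\rm Re}\,g$ vanishes. We show that the physical solution is real.

The function $E_r(\psi)=\Delta_r\tanh\psi-\Gamma_r\sinh\psi$ reaches its maximum $\Omega$ at $\psi_*$, where $\cosh^3\psi_*=1/\zeta$. We have $\mathcal R(0)=E\ge0$, and Eq. (B4) gives $\mathcal R(\psi_*)\le(E-\Omega)\cosh\psi_*<0$. The constants $0$ and $\psi_*$ are thus a subsolution and a supersolution, and a real solution lies between them.

On this interval,

$$-\partial_\psi\mathcal R\ge V(\psi)\equiv\Delta_r\cosh\psi-\Omega\sinh\psi-\Gamma_r\cosh2\psi.$$

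Here $V(\psi_*)=0$ and $V'=(E_r-\Omega-3\Gamma_r\sinh\psi)\cosh\psi<0$. Hence $V>0$ below $\psi_*$, and the linearized operator is strictly positive.

The solution is therefore unique in the interval and analytic in $E$. At $E=0$ it is $\theta=\pi/2$, which by Eq. (B4) is the $\varepsilon\to0$ limit of the imaginary-energy solution. It is thus the physical branch, which proves Eq. (5).

### 5. Nonlinear inductance

This step is perturbative in $\gamma$. Equation (B3) gives $\rho_s/\rho_{s0}=1-c\,\Gamma/\Delta_0+\dots$, with $c=\pi/4+4/(3\pi)=1.21$. To second order, the energy of the wire is proportional to

$$\langle\Gamma\rangle-\frac{c}{2\Delta_0}\left[\langle\Gamma\rangle^2+\sum_{j\ge1}s_j\langle\Gamma_j^2\rangle\right].$$

The brackets denote width averages, and $\Gamma_j$ are the nonuniform cosine components of $\Gamma(y)$. The weights obey $0\le s_j\le1$, because relaxing the condensate lowers the energy and gradient terms only restrict that relaxation.

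Each $\Gamma_j$ is at most linear in $q_0$. The $q_0^4$ term therefore comes from $\langle\Gamma\rangle^2$ alone and does not depend on the field. Differentiating with respect to $q_0$ gives

$$I\propto q_0\left(\nu-\frac c2\,\xi^2q_0^2\right),\qquad1-c\left(\frac{\Gamma_0}{\Delta_0}+\frac{p_B^2}{2}\right)\le\nu\le1.$$

Hence $L'\propto1/\nu$ and $m=3cp^2/2\nu\ge1.81p^2$, with relative corrections to $m$ of order $\gamma$. For the points in Table II, $\nu\ge0.884$.

## Appendix C: Gain and added noise

Let $a_s$ and $a_i$ be the signal and idler amplitudes, normalized to photon flux. We use the standard coupled-mode equations with distributed loss [1,21]:

$$\frac{d}{dx}\begin{pmatrix}a_s\\a_i^\dagger\end{pmatrix}=\begin{pmatrix}-\alpha_s/2+i\sigma&\kappa\\ \kappa&-\alpha_i/2-i\sigma\end{pmatrix}\begin{pmatrix}a_s\\a_i^\dagger\end{pmatrix}+\begin{pmatrix}\sqrt{\alpha_s}\,c_s\\ \sqrt{\alpha_i}\,c_i^\dagger\end{pmatrix}.$$

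Here $c_s$ and $c_i$ are bath operators at the chip temperature, and

$$\kappa=\frac{r\,k_p\,m(x)}{8},\qquad\sigma=\frac{\Delta k}{2}+\frac{k_p\,m(x)}{8},\qquad\Delta k=k_s+k_i-2k_p.$$

We assume that attenuation grows with frequency, so $\alpha_s\le\alpha_i$, and that each tone obeys $\alpha\le k\tan\delta$. The pump then satisfies $m_0e^{-k_px\tan\delta}\le m(x)\le m_0$. We take the loading to supply, across the signal band,

$$\Delta k=-\tfrac14k_pm_0\left[1-\tanh(\Lambda/2)\right].$$

This choice ensures $|\sigma|\le z\kappa$ along the whole line.

**Gain.** Let $(S_s,S_i)$ be the first row of the transfer matrix from $x$ to $\ell$, so that $G=|S_s(0)|^2$. The coupling matrix is symmetric. As a function of $\ell-x$, this row therefore obeys the homogeneous equations above, starting from $(1,0)$.

Factor out the mean attenuation $\bar\alpha=(\alpha_s+\alpha_i)/2$, and define for the rescaled amplitudes

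$$n=|S_s|^2+|S_i|^2,\qquad Z=|S_s|^2-|S_i|^2,\qquad X+iY=2S_sS_i^*.$$

With $\beta=(\alpha_i-\alpha_s)/4\ge0$, and primes denoting derivatives in $\ell-x$,

$$n'=2\beta Z+2\kappa X,\qquad Z'=2\beta n,\qquad X'=2\kappa n-2\sigma Y,\qquad Y'=2\sigma X.$$

Clearly $Z\ge1$. As long as $X\ge0$, we have $|Y'|\le2z\kappa X\le zn'$, and hence $|Y|\le zn$. It follows that

$$n'\ge2\kappa X,\qquad X'\ge2\kappa(1-z^2)\,n>0,\tag{C1}$$

so $X$ never becomes negative.

Comparison with the corresponding equalities gives $n\ge\cosh\left(2\sqrt{1-z^2}\int\kappa\,dx\right)$. The rescaled $|S_s|^2$ equals $(n+Z)/2\ge(n+1)/2$. Restoring the attenuation, with $\bar\alpha\le k_p\tan\delta$, and inserting the lower bound on $m(x)$ gives Eq. (6).

**Noise.** The output commutator requires

$$G-|S_i(0)|^2+\int\left(\alpha_s|S_s|^2-\alpha_i|S_i|^2\right)dx=1.$$

Using this to collect the vacuum contributions, the symmetrized added noise is

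$$G\,N_{\rm add}=\frac{G-1}{2}+|S_i(0)|^2n_{\rm in}+\int\left[\alpha_s(n_s+1)|S_s|^2+\alpha_in_i|S_i|^2\right]dx,$$

where $n_i$ is the bath occupation at the idler frequency.

Since $Z>0$, we have $|S_i(0)|^2\le G$. The product of frequency and Bose occupation decreases with frequency, so both coefficients in the integral are at most $(n_s+1)k_s\tan\delta$.

For the amplitudes without rescaling, Eq. (C1) and $X\le n$ give $X'\ge[2\kappa(1-z^2)-\bar\alpha]\,n$. We integrate this along the line and use $X\le2G$ at the input:

$$\int\left(|S_s|^2+|S_i|^2\right)dx\le\frac{G}{\kappa_{\min}(1-z^2)-\tfrac12k_p\tan\delta}.$$

With $\kappa_{\min}\ge rk_pm_0e^{-\Lambda}/8$, this gives Eq. (7).

## References

1. B. H. Eom, P. K. Day, H. G. LeDuc, and J. Zmuidzinas, Nat. Phys. **8**, 623 (2012).
2. S. Frasca, C. Roy, G. Beaulieu, and P. Scarlino, Phys. Rev. Appl. **21**, 024011 (2024).
3. L. M. Janssen *et al.*, arXiv:2509.15043; Phys. Rev. Appl. **25**, 064052 (2026).
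4. C. Boutan *et al.*, "Operation of unshielded kinetic-inductance traveling-wave parametric amplifiers in multi-tesla fields," arXiv:2608.25328.
5. G. Stan, S. B. Field, and J. M. Martinis, Phys. Rev. Lett. **92**, 097003 (2004).
6. A. E. Koshelev, arXiv:2606.04961.
7. N. Samkharadze *et al.*, Phys. Rev. Appl. **5**, 044004 (2016).
8. T. Kubo, "Microscopic theory of the lower critical field in superconducting thin-film strips," arXiv:2607.05890.
9. T. Kubo, "Microscopic theory of the field-induced instability of the vortex-free state in superconducting thin-film strips," arXiv:2608.04508.
10. T. Kubo, "Microscopic equivalence of the vortex-entry current and the depairing current in a superconducting thin-film strip," arXiv:2607.11518.
11. K. D. Usadel, Phys. Rev. Lett. **25**, 507 (1970).
12. K. Maki, in *Superconductivity*, edited by R. D. Parks (Dekker, 1969).
13. J. R. Carson, Bell Syst. Tech. J. **5**, 539 (1926).
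14. D. Zhu *et al.*, Nat. Nanotechnol. **13**, 596 (2018).
15. D. C. Mattis and J. Bardeen, Phys. Rev. **111**, 412 (1958).
16. S. Shu *et al.*, Phys. Rev. Res. **3**, 023184 (2021).
17. M. Malnou *et al.*, Phys. Rev. Appl. **17**, 044009 (2022).
18. T. Kubo, Phys. Rev. Res. **2**, 033203 (2020).
19. L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).
20. E. Sandier and S. Serfaty, *Vortices in the Magnetic Ginzburg-Landau Model* (Birkhäuser, 2007).
21. M. Houde, L. C. G. Govia, and A. A. Clerk, Phys. Rev. Appl. **12**, 034054 (2019).
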